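# Parabolic cylinder functions and large-charge asymptotics of extremal correlators in $\mathcal N=2$ superconformal QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-point functions $G_{2n}$ of Coulomb branch operators in $SU(2)$ gauge theory with four flavours, as given by localization with all instantons included. For every fixed coupling we prove the large-charge formula predicted by effective field theory, with an error exponentially small in $\sqrt n$. We also find the leading exponentially small term in closed form, as a sum of confluent hypergeometric functions over quarks, monopoles and dyons. The proof uses parabolic cylinder functions with index $2n+\frac32$, corrected at the poles of the instanton factor.

**Contents.** 1. Introduction and results. 2. Preliminaries. 3. Poles of the instanton factor. 4. Approximation by parabolic cylinder functions. 5. Asymptotics of the correlators. A. Estimates and integrals of parabolic cylinder functions.

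## 1. Introduction and results

We consider the four-sphere partition function of $\mathcal N=2$ supersymmetric $SU(2)$ gauge theory with four massless flavours,
$$
Z(\tau)=\int_{\mathbb R}(2a)^2|x|^{2a^2}\frac{|G(1+2ia)|^4}{|G(1+ia)|^{16}}\,|Z_{\rm inst}(a,x)|^2\,da,\qquad x=e^{2\pi i\tau},\quad \operatorname{Im}\tau>0. \tag{1.1}
$$
Here $G$ is the Barnes function and $Z_{\rm inst}$ is Nekrasov's $U(2)$ instanton sum at $\epsilon_1=\epsilon_2=1$ [16, 17]. The two-point function of the $n$-th power of the generator of the chiral ring is [3, 9]
$$
G_{2n}=\frac{16^nZ_n}{Z},\qquad Z_n=\frac{\det(\partial_\tau^j\partial_{\bar\tau}^kZ)_{0\le j,k\le n}}{\det(\partial_\tau^j\partial_{\bar\tau}^kZ)_{0\le j,k\le n-1}}. \tag{1.2}
$$
We take (1.1), (1.2) as definitions and study the limit $n\to\infty$ at fixed $\tau$. It is described in terms of the infrared coupling $\sigma=iK(1-x)/K(x)$ and the nome $q=e^{i\pi\sigma}$, for which $x=\theta_2(q)^4/\theta_3(q)^4$.

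This limit was first studied by Hellerman and Maeda [12], using an effective field theory on the Coulomb branch. Hellerman, Maeda, Orlando, Reffert and Watanabe [13] predicted that
$$
\log Z_n=An+B+\log\Gamma(2n+\tfrac52)+(\text{exponentially small terms}). \tag{1.3}
$$
The coefficients were found in [14, 15] from S-duality and matching with perturbation theory. They can be written as
$$
e^A=\frac{|d\sigma/d\tau|^2}{16(\operatorname{Im}\sigma)^2},\qquad 
e^B=\frac{e^{-12\zeta'(-1)}}{2^{11/6}\pi^{3/2}}\,\frac{|1-x|^2}{|\theta_3(q)|^8(\operatorname{Im}\sigma)^2}. \tag{1.4}
$$
The remainder was attributed to massive BPS particles. Hellerman [11] derived several terms of the expansion of the quark contribution from this interpretation.

Deriving (1.3) from (1.1) has remained open. Grassi, Komargodski and Tizzano [10] replaced $Z_{\rm inst}$ by $1$, obtained a deformed Laguerre ensemble, and analysed it by Coulomb gas methods, in particular in the weak-coupling double scaling limit of [5]. At fixed $\tau$, however, instantons are not suppressed.

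The closest work is that of Cipriani and Savelli [6]. They split each instanton coefficient into a polynomial in $a$ and a rational remainder, and treat the polynomial part to all orders. They examine the remainder at two-instanton order, and conjecture that it has an exponentially small effect at every order. These works do not give an error bound at fixed coupling.

Our main result proves (1.3) for the full instanton sum and identifies the next term. Put
$$
S_n=\sqrt{\frac{8\pi(n+1)}{\operatorname{Im}\sigma}},\qquad 
\mathcal L_n(\xi)=e^{-\xi^2/2}\int_0^\infty\frac{v^{2n+3/2}\,e^{-\xi^2v}}{(1+v)^{2n+5/2}}\,dv .
$$
In terms of Tricomi's function, $\mathcal L_n(\xi)=\Gamma(2n+\frac52)e^{-\xi^2/2}U(2n+\frac52,1,\xi^2)$. Define
$$
\mathcal E_n=\frac4{\pi^2}\sum_{\gamma\in\{1\}\cup(\sigma+\mathbb Z)}(1-\xi\partial_\xi)\mathcal L_n(\xi)\Big|_{\xi=|\gamma|\sqrt{\pi/\operatorname{Im}\sigma}}. \tag{1.5}
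$$

**Theorem 1.** *For $\operatorname{Im}\tau>0$ the instanton sum and the integral (1.1) converge. As $n\to\infty$,*
$$
\log Z_n=An+B+\log\Gamma(2n+\tfrac52)+\mathcal E_n+O\big(n^Ce^{-2S_n\min(1,\operatorname{Im}\sigma)}\big),
$$
*with $A,B$ as in (1.4). Moreover $0<\mathcal E_n=O(n^Ce^{-S_n\min(1,\operatorname{Im}\sigma)})$. Both estimates are uniform for $x$ in compact subsets of the punctured unit disc. In particular, (1.3) holds for every $\tau$.*

**Corollary 1.** *Let $\operatorname{Im}\sigma>\frac12$. Let $\gamma_0$ be the smallest value of $|\gamma|$ in (1.5), and let $k_0$ be the number of terms attaining it. Then*
$$
\log Z_n-An-B-\log\Gamma(2n+\tfrac52)=\frac{4k_0}{\pi^2}\sqrt{2\pi\gamma_0S_n}\;e^{-\gamma_0S_n}\,(1+o(1)).
$$

**Remark 1.1.** The term $\gamma=1$ corresponds to the quarks and has the exponent predicted in [11, 15]. Replacing $\mathcal L_n(\xi)$ in it by the leading approximation $2K_0(2\xi\sqrt{2n+2})$ gives the first Bessel term found in [10].

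The terms $\gamma\in\sigma+\mathbb Z$ correspond to monopoles and dyons, and to our knowledge they have not been computed before. They have the same coefficient as the quark term, as S-duality requires, although the proof does not use S-duality.

**Remark 1.2.** The condition $\operatorname{Im}\sigma>\frac12$ holds throughout the standard fundamental domain of the modular group. We make no claim about the double scaling limit, or about the Argyres–Douglas theories, for which an analogue of (1.3) is also predicted.

In Section 3 we turn Zamolodchikov's recursion into linear conditions at the poles of the instanton factor, in the manner of a Baker–Akhiezer function. Then $Z_n$ becomes a minimal norm in a space of meromorphic functions. In Section 4 we approximate the minimizer. The equilibrium potential and the lens construction are as in [7]. A special function of growing index, estimated uniformly in the index and corrected by polar terms, is used in Riemann–Hilbert problems in [4]. Section 5 evaluates the norm.

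## 2. Preliminaries

We quote two identities of formal power series.

Let $F_k(\Delta;c,h)$ be the level $k$ coefficient of the four-point Virasoro block with central charge $c$, internal weight $\Delta$ and four external weights $h$. It is the squared norm of the level $k$ vector $v_k$ of the Verma module determined by
$$
L_jv_k=(\Delta+k-j+(j-1)h)\,v_{k-j},\qquad j\ge1, \tag{2.1}
$$
where $v_0$ is the normalized primary vector. The AGT relation [2], proved in [1], gives
$$
Z_{\rm inst}(a,x)=(1-x)^2\sum_{k\ge0}F_k(1+a^2;25,1)\,x^k. \tag{2.2}
$$

**Proposition 2.1** (Zamolodchikov [19]; see [18, §2]). *Let $h=\frac14(b+b^{-1})^2$ and $u_{r,s}=-\frac14(rb+sb^{-1})^2$. Define $H(u,q)=\sum_kH_k(u)q^k$ by*
$$
\sum_{k\ge0}F_k(h+u;1+24h,h)\,x^k=(16q/x)^u(1-x)^{-h}\theta_3(q)^{-4h}H(u,q). \tag{2.3}
$$
*Then $H_0=1$, and for generic $b$ and $k\ge1$,*
$$
H_k(u)=\sum_{r,s\ge1,\ rs\le k}\frac{\rho_{r,s}H_{k-rs}(u_{r,-s})}{u-u_{r,s}},\qquad
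\rho_{r,s}=\frac{\prod_{(i,j)\in I}(ib+jb^{-1})^4}{2\prod'(ib+jb^{-1})}. \tag{2.4}
$$
*Here $I=\{1-r,3-r,\dots,r-1\}\times\{1-s,3-s,\dots,s-1\}$. The product $\prod'$ runs over $1-r\le i\le r$, $1-s\le j\le s$, omitting $(0,0)$ and $(r,s)$.*

By the Kac determinant formula, $H_k$ is holomorphic in $(u,b)$, $b\neq0$, away from the curves $u=u_{r,s}$ with $rs\le k$. We need $b=1$, where the individual terms of (2.4) are singular.

Next we factorize the one-loop weight. Put
$$
W(a)=-ia\,16^{a^2}(2\pi)^{-2ia}\frac{G(1-2ia)^2}{G(1-ia)^8}.
$$
This function is holomorphic for $\operatorname{Im}a>-\frac12$. Its only zero there is a simple zero at $0$, and it has a double zero at $-i/2$. Stirling's formula for $G$ [8, §5.17] gives
$$
W(a)\sim C_0(-ia)^{3/2},\qquad a\to\infty,\quad\operatorname{Im}a\ge-\tfrac12,\qquad C_0=2^{-1/6}e^{-6\zeta'(-1)}. \tag{2.5}
$$

Let $Y(z)=W(iz)/W(-iz)$. Since $\frac d{dz}\log\frac{G(1+z)}{G(1-z)}=\log2\pi-\pi z\cot\pi z$, we have $Y'/Y=8\pi z/\sin2\pi z$, with $Y(0)=-1$. Hence
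$$
\frac{W(a)}{W(-a)}=ie^{i\delta(a)},\qquad \delta(a)=\int_a^\infty\frac{8\pi v\,dv}{\sinh2\pi v}. \tag{2.6}
$$
For $\operatorname{Re}a\ge1$,
$$
\delta(a)=\delta_1(a)+O(|a|e^{-6\pi\operatorname{Re}a}),\qquad \delta_1(a)=\tfrac4\pi(1+2\pi a)e^{-2\pi a}. \tag{2.7}
$$
The function $e^{i\delta}$ is meromorphic, and its only pole in $-\frac12<\operatorname{Im}a\le1$ is $i/2$. At the corresponding point $z=\frac12$,
$$
Y(z)=-\pi^{-2}(z-\tfrac12)^{-2}\big(1-4(z-\tfrac12)+O((z-\tfrac12)^2)\big). \tag{2.8}
$$

## 3. Poles of the instanton factor

Put $u_m=-m^2/4$ and $k_{m,m'}=(m^2-m'^2)/4$. For $\varphi$ meromorphic near $u_m$, let $\varphi_m^-$ be its principal part there, and let $\varphi_m^+=\varphi-\varphi_m^-$. At $b=1$ define
$$
\varphi_j=(u+q\partial_q)^jH,\qquad j\ge0.
$$

### 3.1. Local conditions at the poles

**Lemma 3.1.** *For odd $m>m'\ge1$ there are linear maps $T_{m,m'}$ from holomorphic germs at $u_{m'}$ to rational functions that vanish at infinity and have no pole other than $u_m$. Each depends on finitely many Taylor coefficients, and the following hold.*

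*(a) There is an absolute constant $C$ such that, for $0<\varrho\le\frac1{16}$,*
$$
\sup_{|u-u_m|\ge\varrho/2}|T_{m,m'}f|\le(m/\varrho)^{C(m-m')}\sup_{|u-u_{m'}|\le\varrho}|f|.
$$

*(b) Each formal series $\varphi=\varphi_j$ has poles only at $u_3,u_5,\dots$, and*
$$
\varphi_m^-=\sum_{m'<m,\ m'\text{ odd}}q^{k_{m,m'}}\,T_{m,m'}\varphi_{m'}^+,\qquad m=3,5,\dots \tag{3.1}
$$

*(c) $T_{m,m-2}f$ is the limit as $b\to1$ of the sum of $\rho_{r,s}f(u_{r,-s})/(u-u_{r,s})$ over $(r,s)=(1,m-1)$ and $(m-1,1)$.*

*Proof.* Put $t=b^2$. As $t\to1$ we have $u_{r,s}\to u_{r+s}$ and $u_{r,-s}\to u_{|r-s|}$, while $u_{r,-s}=u_{r,s}+rs$ for all $t$. For any $m>m'\ge0$ of equal parity, define
$$
T_{m,m'}(t)f=\sum\frac{\rho_{r_1,s_1}}{u-u_{r_1,s_1}}\prod_{i=2}^J\frac{\rho_{r_i,s_i}}{u_{r_{i-1},-s_{i-1}}-u_{r_i,s_i}}\;f(u_{r_J,-s_J}). \tag{3.2}
$$
The sum is over all chains with
$$
r_1+s_1=m,\qquad r_i+s_i=|r_{i-1}-s_{i-1}|,\qquad |r_J-s_J|=m'.
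$$
Each chain has $\sum r_is_i=k_{m,m'}$ and $\sum\min(r_i,s_i)=(m-m')/2$. There are at most $2^{m-m'}$ chains.

Let $t$ be generic and close to $1$. Suppose $\Phi$ is meromorphic in small discs around $u_m,u_{m-2},\dots$, has only simple poles at the points $u_{r,s}$, and satisfies
$$
\operatorname*{Res}_{u_{r,s}}\Phi=q^{rs}\rho_{r,s}\Phi(u_{r,-s}). \tag{3.3}
$$
Let $\Phi_m^-$ be the sum of the principal parts in the disc around $u_m$, and $\Phi_m^+=\Phi-\Phi_m^-$. Repeated substitution in (3.3) gives
$$
\Phi_m^-=\sum_{m'}q^{k_{m,m'}}T_{m,m'}(t)\Phi_{m'}^+. \tag{3.4}
$$

*Regularity at $t=1$.* We show by induction on $m-m'$ that $T_{m,m'}(t)f(\cdot,t)$ is holomorphic at $t=1$ whenever $f(u,t)$ is holomorphic near $(u_{m'},1)$. Near $u_{m''}$, with $m'\le m''\le m$ of the same parity, put
$$
\Phi(u)=H_k(u)f(u+k,t),\qquad k=k_{m'',m'}.
$$
Put $\Phi=0$ near $u_{m''}$ for $m''<m'$. By (2.4), $\Phi$ satisfies (3.3) with $q=1$. The parts $\Phi^\pm_{m''}$ are Cauchy integrals over fixed circles, so they are holomorphic at $t=1$. Since $\Phi_{m'}^+=f$, formula (3.4) reads
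$$
T_{m,m'}(t)f=\Phi_m^--\sum_{m'<m''<m}T_{m,m''}(t)\Phi_{m''}^+ .
$$
This completes the induction. We set $T_{m,m'}=T_{m,m'}(1)$. Its stated form and property (c) follow from (3.2).

*Proof of (b).* We have
$$
\rho_{r,s}=\frac{\prod_I(it+j)^4}{2t\prod'(it+j)},\qquad 
u_{r,-s}-u_{r',s'}=-\frac{((r-r')t-s-s')((r+r')t-s+s')}{4t}. \tag{3.5}
$$
If $m$ is even, then $r_i\equiv s_i\pmod 2$ along every chain. When $r,s$ are both odd, $\rho_{r,s}\equiv0$. When both are even, $\rho_{r,s}$ vanishes at $t=1$ to order at least $4\min(r,s)-2\min(r,s)$. The denominators linking consecutive steps have only simple zeros at $t=1$. Hence $T_{m,m'}(1)=0$ for even $m$.

For generic $t$, the series $\sum_k(u+k)^jH_k(u)q^k$ satisfies (3.3). Letting $t\to1$ in (3.4), order by order in $q$, gives (b).

*Proof of (a).* Let $\epsilon_0=\varrho/(8m^2)$. For $|t-1|\le\epsilon_0$, the points $u_{r,\pm s}$ in (3.2) lie within $\varrho/4$ of their limits. A nonzero form $it+j$ with integers $|i|,|j|\le2m$ does not vanish for $0<|t-1|\le\epsilon_0$, and has modulus at least $\epsilon_0$ on $|t-1|=\epsilon_0$. By the maximum principle it suffices to bound (3.2) on this circle.

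Apart from the two omitted factors, the quotient of products in (3.5) is
$$
\prod_{(i,j)\in I}\frac{\lambda^4}{\lambda(\lambda+t)(\lambda+1)(\lambda+t+1)},\qquad\lambda=it+j .
$$
A factor is at most $e^{C/|i+j|}$ if $|i+j|\ge5$, and at most $C\epsilon_0^{-4}$ otherwise. Each value of $i+j$ occurs at most $\min(r,s)$ times. Therefore $|\rho_{r,s}|\le(m/\epsilon_0)^{C\min(r,s)}$. Each linking denominator has modulus at least $\epsilon_0^2/8$. Multiplying along a chain and summing over chains gives (a). ∎

### 3.2. Convergence and an extremal problem

Let $\Omega$ be the complement of the discs $|u-u_m|<\frac1{16}$, $m=3,5,\dots$ For $|q|<1$, let $\mathcal W_n$ be the space of meromorphic functions $\varphi$ with poles only at $u_3,u_5,\dots$ that satisfy (3.1) and have a finite limit
$$
\ell(\varphi)=\lim_{u\to\infty,\ u\in\Omega}\varphi(u)/u^n .
$$

**Lemma 3.2.** *The function $H(u,q(x))$ is holomorphic for $|x|<1$ and bounded on $\Omega$, locally uniformly in $x$. We have $\varphi_n\in\mathcal W_n$ and $\ell(\varphi_n)=1$. For $x$ outside a discrete set, $\mathcal W_n=\operatorname{span}(\varphi_0,\dots,\varphi_n)$ for all $n$.*

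*Proof.* Let $\mathcal X$ be the Banach space of sums $\chi=\sum_{m=3,5,\dots}\chi_m$, where $\chi_m$ is holomorphic for $|u-u_m|>\frac1{16}$, continuous up to the boundary, and zero at infinity. The norm is $\sum_m\sup|\chi_m|$. Every $\chi\in\mathcal X$ tends to $0$ at infinity in $\Omega$.

With $\chi_{m'}^+=\sum_{m\ne m'}\chi_m$, the right side of (3.1) defines an operator $T(q)$ on $\mathcal X$. It also maps polynomials into $\mathcal X$. Indeed, $k_{m,m'}\ge m(m-m')/4$, so for every $K$,
$$
\sum_{m>m'}m^K|q|^{k_{m,m'}}(16m)^{C(m-m')}<\infty,\qquad |q|<1 .
$$
Thus $T(q)$ is compact and holomorphic in $|q|<1$, and $T(0)=0$. By the analytic Fredholm theorem, $\chi(q)=(1-T(q))^{-1}T(q)1$ is meromorphic in the unit disc. By Lemma 3.1(b), the Taylor series of $1+\chi(q)$ is $H$.

We now exclude poles for $|x|<1$. Let $1<\Delta\le4$. Choose $p,p_1\in\mathbb R^{25}$ with $|p|^2=2\Delta$, $|p_1|^2=2$ and $p\cdot p_1=\Delta$. In the Fock space of 25 free bosons with momentum $p$ and oscillators $J_j$, define
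$$
\sum_kv_kz^k=\exp\Big(\sum_{j\ge1}\frac{z^j}j\,p_1\cdot J_{-j}\Big)v_0 .
$$
These vectors satisfy (2.1) with $c=25$, $h=1$, and $\sum\|v_k\|^2x^k=(1-x)^{-2}$. The number $F_k(\Delta;25,1)$ is the squared norm of the orthogonal projection of $v_k$ onto the Virasoro submodule generated by $v_0$. Hence $0\le F_k\le k+1$.

By (2.3), $H(u,q(x))$ is therefore holomorphic in $|x|<1$ for $0<u\le3$. A polar coefficient of $\chi(q(x))$ is an element of $\mathcal X$ that vanishes on $(0,3]$, so it is zero.

This proves the first assertion. The second follows from $\varphi_n=u^n+\sum_{j=0}^n\binom nju^{n-j}(q\partial_q)^j\chi$ and analytic continuation of (3.1).

Finally, let $\varphi\in\mathcal W_n$. By (3.1), its principal parts sum to some $\chi\in\mathcal X$. By Liouville's theorem, $\varphi-\chi$ is a polynomial $p$ of degree at most $n$, and $(1-T)\chi=Tp$. Outside a discrete set of $x$, the operator $1-T$ is invertible. Then $\dim\mathcal W_n\le n+1$, which proves the last assertion. ∎

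Put $y=2\pi\operatorname{Im}\sigma$, so that $|q|=e^{-y/2}$, and
$$
\|\varphi\|^2=\int_0^\infty|\varphi(a^2)W(a)|^2e^{-ya^2}da .
$$
By (2.2) and (2.3), $x^uZ_{\rm inst}=(1-x)\theta_3^{-4}(16q)^uH$ with $u=a^2$. Lemma 3.2 shows that (1.1) converges and may be differentiated under the integral.

The determinants in (1.2) are Gram determinants. The holomorphic prefactor and the change of variable from $\tau$ to $\sigma$ act on the derivatives by triangular matrices. Hence
$$
Z_n=\frac{8|1-x|^2}{|\theta_3|^8}\Big|\pi\frac{d\sigma}{d\tau}\Big|^{2n}h_n,\qquad h_n=\min_{c_j}\Big\|\varphi_n-\sum_{j<n}c_j\varphi_j\Big\|^2. \tag{3.6}
$$
The number $h_n$ is continuous in $x$, and our estimates will be locally uniform. We may therefore assume that $x$ avoids the discrete set of Lemma 3.2. Then
$$
1/h_n=\|\ell\|^2,\quad\text{the squared norm of the functional }\ell\text{ on }\mathcal W_n. \tag{3.7}
$$

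## 4. Approximation by parabolic cylinder functions

From now on,
$$
\nu=2n+\tfrac32,\quad N=2n+2,\quad a_0=\sqrt{2N/y},\quad a_1=a_0+\tfrac1n,\quad \varepsilon=e^{-\min(2\pi,y)a_0}.
$$
Thus $S_n=2\pi a_0$ and $\varepsilon=e^{-S_n\min(1,\operatorname{Im}\sigma)}$. We write $f\lesssim g$, or $f=\tilde O(g)$, if $|f|\le Cn^Cg$ for large $n$, locally uniformly in $x$. All indices $m,m'$ are odd, and $U_m$ is the disc $|u-u_m|\le1/n$.

### 4.1. Parabolic cylinder functions with index $2n+\frac32$

With $D_\nu$ denoting Weber's function, put
$$
P(z)=\sqrt{\tfrac{\Gamma(\nu+1)}{2\pi}}\,D_{-\nu-1}(\sqrt{2y}\,z),\qquad E_\pm(a)=e^{\mp i\pi\nu/2}P(\mp ia),\qquad D(a)=\frac{D_\nu(\sqrt{2y}\,a)}{\sqrt{\Gamma(\nu+1)}}.
$$
The connection formula [8, §12.2] and $e^{i\pi\nu}=-i$ give
$$
D=E_++E_-,\qquad E_\pm(-a)=\pm iE_\mp(a),\qquad E_-(\bar a)=\overline{E_+(a)}. \tag{4.1}
$$
For fixed $n$ we use the standard asymptotics $D_\lambda(\zeta)\sim\zeta^\lambda e^{-\zeta^2/4}$ for $|\arg\zeta|<3\pi/4$.

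The size of these functions is governed by
$$
\Theta(a)=\Big(\frac{a+\sqrt{a^2-a_0^2}}{a_0}\Big)^Ne^{-\frac y2a\sqrt{a^2-a_0^2}},\qquad R(a^2)=e^{ya^2/2}\Theta(a),
$$
where the root behaves like $a$ at infinity. We have $\Theta'/\Theta=-y\sqrt{a^2-a_0^2}$ and $|\Theta|=1$ on $[-a_0,a_0]$. Integration gives
$$
\begin{aligned}
&|\Theta(a)|\le e^{-y(a-a_0)_+^2/2}\quad(a>0),\qquad \log|\Theta(i\beta)|=y\int_0^{|\beta|}\sqrt{a_0^2+v^2}\,dv,\\
&|\Theta(\alpha+i\beta)|\ge c\,e^{y|\beta|\sqrt{(a_0^2-\alpha^2)_+}}\quad(|\alpha|\le a_1,\ |\beta|\le1).
\end{aligned} \tag{4.2}
$$

**Lemma 4.1.** *We have $D\lesssim|\Theta|$ for $\operatorname{Re}a\ge0$, and $E_\pm\lesssim(1+|a|)/|\Theta|$ for $\pm\operatorname{Im}a\ge0$.*

The proof is in Appendix A.

The function $R(u)$ is holomorphic and nonzero off the slit $[0,a_0^2]$, and
$$
\frac{R'}R=\frac y2\Big(1-\sqrt{1-a_0^2/u}\Big)=\int_0^{a_0^2}\frac{d\mu(v)}{u-v},\qquad d\mu=\frac y{2\pi}\sqrt{\frac{a_0^2-v}v}\,dv .
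$$
The mass of $\mu$ is $n+1$. Since $|R'/R|\le ya_0/(2|u|^{1/2})$, the modulus $|R|$ changes by a bounded factor over distances $O(1/n)$.

Let $\Lambda$ be the polynomial of degree $n+1$ whose zeros $t_j$ satisfy $\mu([0,t_j])=j-\frac12$, normalized by $\Lambda/R\to1$ at infinity. Then
$$
\Lambda\lesssim|R|\ \text{ everywhere},\qquad R\lesssim|\Lambda|\ \text{ at distance at least }1/n\text{ from the slit}. \tag{4.3}
$$
Indeed, at such a distance, integration by parts bounds $\big|\log|\Lambda/R|\big|$ by the total variation of $v\mapsto\log|u-v|$ on the slit, which is $O(\log n)$. Closer points are handled by moving $u$ vertically away from the real axis, which increases $|\Lambda|$.

The pole conditions are small in this scale. Put $j=(m-m')/2$. By (4.2) and convexity,
$$
|q|^{k_{m,m'}}\Big|\frac{R(u_{m'})}{R(u_m)}\Big|=\exp\Big(-y\int_{m'/2}^{m/2}\sqrt{a_0^2+v^2}\,dv\Big)\le e^{-jy\sqrt{a_0^2+m^2/16}}.
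$$
For every fixed $K$ we have $\sum_mm^Ke^{-y\sqrt{a_0^2+m^2/16}}\lesssim e^{-ya_0}$. Summing a geometric series in $j$, we get
$$
\sum_{m>m'}m^K(mn)^{C(m-m')}|q|^{k_{m,m'}}\Big|\frac{R(u_{m'})}{R(u_m)}\Big|\lesssim\varepsilon . \tag{4.4}
$$
The part of this sum with $m-m'\ge4$ is $\tilde O(\varepsilon^2)$.

**Lemma 4.2.** *For $\varphi\in\mathcal W_n$ put $M_m=|R(u_m)|^{-1}\sup_{|u-u_m|\ge1/(2n)}|\varphi_m^-|$. Then $\sum m^KM_m\lesssim\varepsilon\|\varphi\|$ for every fixed $K$. Moreover $\varphi\lesssim\|\varphi\|\,|R|$ at distance at least $1/n$ from the slit and from all $u_m$.*

*Proof.* The sum $\sum m^KM_m$ is finite by (3.1), since $\varphi$ has polynomial growth in $\Omega$ and $|R(u_m)|\ge1$.

The function $\varphi/R$ tends to zero at infinity in $\Omega$. It therefore equals the sum of its principal parts plus the Cauchy integral of its jump on the slit. Outside $U_m$, its principal part at $u_m$ is $O(M_m)$. On the slit $|R|=e^{yu/2}$, and $|W(a)|\ge ca$ for $a>0$. By the Cauchy–Schwarz inequality, the Cauchy integral is $\tilde O(\|\varphi\|)$ at the points in question. Thus at those points
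$$
\varphi\lesssim\Big(\|\varphi\|+\sum M_m\Big)|R| .
$$
By the maximum principle, the same bound holds for $\varphi_{m'}^+$ on $U_{m'}$. Now (3.1), Lemma 3.1(a) and (4.4) give $\sum m^KM_m\lesssim\varepsilon(\|\varphi\|+\sum M_m)$. For large $n$ the last sum is absorbed into the left side. ∎

### 4.2. First approximation

Let $\beta_1=\frac12-\frac1n$. In the half-plane $\operatorname{Re}a\ge0$ define
$$
f(a)=\begin{cases}
(E_-+e^{i\delta}E_+)/W, & \operatorname{Re}a<a_1,\ |\operatorname{Im}a|<\beta_1,\\
-iD(a)/W(-a), & \operatorname{Im}a<-\beta_1,\\
D/W, & \text{otherwise}.
\end{cases}
$$
Near $u_m$ we also use the holomorphic function $f_0(u)=e^{ya^2/2}E_-(a)/W(a)$, where $u=a^2$ and $\operatorname{Im}a>0$.

**Lemma 4.3.** *There is a polynomial $p$ of degree at most $n$ such that*
$$
p(a^2)e^{-ya^2/2}-f(a)\lesssim\varepsilon|\Theta(a)|\big(1+\big|\log|a-a_1|\big|\big),\qquad a>0, \tag{4.5}
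$$
*and, uniformly in $m$,*
$$
p\lesssim|R(u_m)|,\qquad p-f_0\lesssim\varepsilon|R(u_m)|\qquad\text{on }U_m. \tag{4.6}
$$

*Proof.* By (2.6) and (4.1), the first branch of $f$ equals $E_-(a)/W(a)+E_-(-a)/W(-a)$. It is even, so it has no pole at $0$ and is holomorphic in $u=a^2$. The second branch equals $e^{i\delta}D/W$.

Regarded as a function of $u$, $f$ therefore has jumps on a contour $\Sigma$ made of five arcs. Up to sign, the jumps are as follows.

| Arc in the $a$-plane | Jump of $f$ |
|---|---|
| $\operatorname{Im}a=\beta_1$, $0\le\operatorname{Re}a\le a_1$ | $(e^{i\delta}-1)E_+/W$ |
| $\operatorname{Im}a=-\beta_1$, $0\le\operatorname{Re}a\le a_1$ | $(e^{i\delta}-1)E_-/W$ |
| $\operatorname{Re}a=a_1$, $-\beta_1\le\operatorname{Im}a\le\beta_1$ | $(e^{i\delta}-1)E_+/W$ |
| $\operatorname{Im}a=-\beta_1$, $\operatorname{Re}a\ge a_1$ | $(e^{i\delta}-1)D/W$ |
| $a=i\beta$, $\beta\ge\beta_1$ (identified with $-i\beta$) | $2E_+/W$ |

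On all five arcs $1/W\lesssim1$. On the first four, $e^{i\delta}-1\lesssim(1+|a|)e^{-2\pi\operatorname{Re}a}$. We divide each jump by $\Theta$ and use Lemma 4.1 and (4.2).

On the first two arcs, with $\alpha=\operatorname{Re}a$, the quotient is
$$
\tilde O\Big(e^{-2\pi\alpha-y\sqrt{(a_0^2-\alpha^2)_+}}\Big)=\tilde O(\varepsilon).
$$
On the third arc it is $\tilde O(e^{-2\pi a_0})$; for $\operatorname{Im}a<0$ we use $E_+=D-E_-$. On the two rays it is $\tilde O(\varepsilon)$ times a factor that decays exponentially along the ray.

By (2.5), $e^{ya^2/2}f=O(u^n)$ at infinity. Hence $e^{ya^2/2}f/\Lambda$ equals the sum of its principal parts at the zeros $t_j$ plus the Cauchy integral of its jumps on $\Sigma$. Write the sum of principal parts as $p/\Lambda$, so that $\deg p\le n$. The contour $\Sigma$ is at distance at least $1/n$ from the slit, and (4.3) gives
$$
p-e^{ya^2/2}f\lesssim\varepsilon|R|\Big(1+\log^+\frac1{\operatorname{dist}(u,\Sigma)}\Big). \tag{4.7}
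$$
This proves (4.5).

On the disc $|u-u_m|\le2/n$ we have $f\lesssim|\Theta|$. There, by (4.1), every branch of $f$ differs from $E_-/W$, evaluated at the root $a$ with $\operatorname{Im}a>0$, by $\tilde O(|E_+|)=\tilde O(\varepsilon|\Theta|)$. The logarithm in (4.7) has area mean $O(\log n)$ on this disc. The mean value inequality for the holomorphic functions $p$ and $p-f_0$ now gives (4.6). ∎

### 4.3. Refined approximation

The polynomial $p$ does not satisfy the pole conditions. We restore them exactly.

**Lemma 4.4.** *There is $\varphi_*\in\mathcal W_n$ such that (4.5) holds with $\varphi_*$ in place of $p$, and (4.6) holds with $(\varphi_*)_m^+$ in place of $p$.*

*Proof.* We look for $\varphi_*=p+\Lambda\chi$ with $\chi=\sum_{m\ge3}\chi_m$, where $\chi_m$ is a principal part at $u_m$. Conditions (3.1) are equivalent to
$$
\chi_m=\Big(\frac1\Lambda\sum_{m'<m}q^{k_{m,m'}}T_{m,m'}(p+\Lambda\chi)_{m'}^+\Big)_m^- .
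$$
Solve this equation among functions $\chi_m$ holomorphic outside $U_m$ and zero at infinity, with the norm $|||\chi|||=\sum m^2\sup_{u\notin U_m}|\chi_m|$.

Cauchy's formula on the circle of radius $2/n$ gives $(\Lambda\chi)^+_{m'}\lesssim|R(u_{m'})|\,|||\chi|||$ on $U_{m'}$. The outer principal part is estimated on the circle of radius $1/(2n)$. By Lemma 3.1(a), (4.3), (4.4) and (4.6), both the linear part and the constant term of the equation have norm $\tilde O(\varepsilon)$.

For large $n$ there is thus a solution with $|||\chi|||\lesssim\varepsilon$, and its components are rational. The weight $m^2$ ensures that $u\chi(u)$ has a limit at infinity in $\Omega$. Hence $\varphi_*\in\mathcal W_n$. The estimates follow from $\Lambda\lesssim|R|$. ∎

## 5. Asymptotics of the correlators

### 5.1. A formula for the leading coefficient

For $\varphi\in\mathcal W_n$ put $g(a)=\varphi(a^2)W(a)e^{-ya^2/2}$, so that $\|\varphi\|=\|g\|_{L^2(0,\infty)}$.

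In the upper half-plane, $gE_+$ behaves at infinity like a constant times $\ell(\varphi)/a$. Integrate it around large half-discs whose arcs satisfy $a^2\in\Omega$. By (2.6) and (4.1),
$$
g(-a)E_+(-a)=e^{-i\delta(a)}g(a)E_-(a),
$$
so the negative half-line folds onto the positive one. We obtain
$$
\kappa\,\ell(\varphi)=\int_0^\infty g\psi\,da+\mathcal T(\varphi)+\mathcal R(\varphi),\qquad |\kappa|^2=\frac\pi2\,C_0^2\,\Gamma(\nu+1)(2y)^{-\nu-1}. \tag{5.1}
$$
Here $\psi=E_++e^{-i\delta}E_-$ on $(0,a_1)$, $\psi=D$ on $(a_1,\infty)$, and
$$
\mathcal T(\varphi)=\int_{a_1}^\infty g\,(e^{-i\delta}-1)E_-\,da,\qquad \mathcal R(\varphi)=-2\pi i\sum_{m\ge3}\operatorname*{Res}_{a=im/2}gE_+ .
$$

Lemmas 4.1 and 4.2 show that $\mathcal T$ and $\mathcal R$ have norms $\tilde O(\varepsilon)$. For $\mathcal R$, note that $We^{-ya^2/2}E_+\lesssim m^C/|R(u_m)|$ on the circle corresponding to $\partial U_m$. Also $\|\psi\|_{L^2}\lesssim1$.

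On the positive axis $fW=\bar\psi$. By Lemma 4.4, the function $g_*$ associated with $\varphi_*$ satisfies $\|g_*-\bar\psi\|_{L^2}\lesssim\varepsilon$.

Identify $\mathcal W_n$ with a subspace of $L^2(0,\infty)$ through $\varphi\mapsto g$, and let $\Pi$ be the orthogonal projection onto it. By (5.1), the functional $\kappa\ell$ is represented by $\Pi\bar\psi$ plus a vector of norm $\tilde O(\varepsilon)$ representing $\mathcal T+\mathcal R$. Furthermore,
$$
\|\Pi\bar\psi\|^2=\|\psi\|^2+\tilde O(\varepsilon^2),\qquad \|\Pi\bar\psi-g_*\|\lesssim\varepsilon .
$$
Hence (3.7) gives
$$
\frac{|\kappa|^2}{h_n}=\|\psi\|_{L^2}^2+2\operatorname{Re}\mathcal T(\varphi_*)+2\operatorname{Re}\mathcal R(\varphi_*)+\tilde O(\varepsilon^2). \tag{5.2}
$$

To evaluate the right side, put
$$
c_y=(4\pi y)^{-1/2},\qquad Q(l,d)=P(l+\tfrac d2)P(-l+\tfrac d2),\qquad \hat Q(\omega,d)=\int Q(l,d)e^{i\omega l}dl .
$$
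For $d>0$ the last integral is over $\mathbb R$. For $d=0$ and $\omega>0$ it runs from $e^{7\pi i/8}\infty$ to $e^{\pi i/8}\infty$. The following identities are proved in Appendix A.

**Lemma 5.1.** *We have*
$$
\int_0^\infty D^2da-2\operatorname{Re}\int_0^{i\infty}E_+^2da=\pi c_y, \tag{5.3}
$$
$$
\hat Q(\omega,d)=c_y\,\mathcal L_n(\xi),\qquad \xi^2=\frac{yd^2}2+\frac{\omega^2}{2y}. \tag{5.4}
$$
*For $d>0$, the function $Q$ and its derivatives decay exponentially as $l\to\pm\infty$.*

### 5.2. The quark and the one-loop pole

By (4.5) we may replace $g_*$ by $D$ in $\mathcal T(\varphi_*)$, with error $\tilde O(\varepsilon^2)$. The first two terms of (5.2) then become
$$
\int_0^\infty D^2da+2\operatorname{Re}\int_0^{a_1}(e^{i\delta}-1)E_+^2da+2\operatorname{Re}\int_{a_1}^\infty(e^{i\delta}-1)DE_+da. \tag{5.5}
$$
Deform the segment $[0,a_1]$ into the path $0\to i\to a_1+i\to a_1$, passing to the right of $i/2$.

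For $a=iz$ we have $e^{i\delta}E_+^2=Y(z)P(z)^2$, which is real for real $z$. On $[0,i]$ this function therefore contributes to (5.5) only through the indentation. By reflection symmetry and (2.8), the contribution is
$$
-2\pi\operatorname*{Res}_{z=1/2}YP^2=\frac2\pi(\partial_z-4)P^2\Big|_{z=1/2}=\frac4\pi(\partial_d-2)Q(0,1). \tag{5.6}
$$

On the rest of the path, and on $(a_1,\infty)$, replace $e^{i\delta}-1$ by $i\delta_1$. By (2.7) the difference is $O((1+|a|)^2e^{-4\pi\operatorname{Re}a})$. On the side $\operatorname{Im}a=1$ we have $E_+^2\lesssim e^{-2y\sqrt{(a_0^2-\alpha^2)_+}}$, where $\alpha=\operatorname{Re}a$. The total error is thus $\tilde O(\varepsilon^2)$. The integrals of $E_+^2$ and $\delta_1E_+^2$ over $[i,i\infty)$ are also $\tilde O(\varepsilon^2)$.

Using (5.3), we find that (5.5) equals $\pi c_y$, plus (5.6), plus
$$
\mathcal M=2\operatorname{Re}\Big(i\int_{i\infty}^{a_1}\delta_1E_+^2da+i\int_{a_1}^\infty\delta_1DE_+da\Big),
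$$
up to $\tilde O(\varepsilon^2)$.

Rotate both infinite ends onto the ray $\arg a=3\pi/8$. Since $DE_+-E_+^2=E_+E_-$ is real on $[0,a_1]$,
$$
\mathcal M=2\operatorname{Re}\Big(i\int_0^{e^{3\pi i/8}\infty}\delta_1E_+E_-\,da\Big)=i\int_{e^{-3\pi i/8}\infty}^{e^{3\pi i/8}\infty}\delta_1E_+E_-\,da .
$$
Now put $a=-il$, so that $E_+E_-=Q(l,0)$. By (5.4),
$$
\mathcal M=-\frac4\pi(1-\omega\partial_\omega)\hat Q(\omega,0)\Big|_{\omega=2\pi}=-\frac{4c_y}\pi(1-\xi\partial_\xi)\mathcal L_n\Big|_{\xi=\sqrt{\pi/\operatorname{Im}\sigma}}. \tag{5.7}
$$

### 5.3. Instantons and dyons

In $\mathcal R(\varphi_*)$ substitute (3.1). By (4.4) and Lemma 4.4, we may keep only $m'=m-2$ and replace $(\varphi_*)_{m'}^+$ by $f_0$. The error is $\tilde O(\varepsilon^2)$.

Fix $m=2l+1$ with $l\ge1$, and put
$$
s=2l,\quad b=e^\eta,\quad z=\tfrac12(s/b+b),\quad z'=\tfrac12(s/b-b),\quad V(z)=W(iz)/z .
$$
Then $u_{1,s}=-z^2$, $u_{1,-s}=-z'^2$ and $z^2-z'^2=s$. The pair $(s,1)$ is obtained from $(1,s)$ by $\eta\to-\eta$. Since $q^se^{ys/2}=e^{2\pi il\operatorname{Re}\sigma}$, Lemma 3.1(c) shows that the pole $u_m$ contributes
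$$
-\pi e^{2\pi il\operatorname{Re}\sigma}\lim_{\eta\to0}\big(\Xi(\eta)+\Xi(-\eta)\big),\qquad \Xi(\eta)=\rho_{1,s}\,\frac{V(z)}{z'V(z')}\,Q(l/b,b). \tag{5.8}
$$

From (2.4),
$$
\rho_{1,s}=\frac{-((s-1)!!)^8}{2b^2(s-1)!\,s!\prod_{|j|<s}(b^2+j)}
=\frac{-((s-1)!!)^8}{4\eta\,(s-2)!\,(s-1)!\,s!^2}\Big(1-\big(3+\tfrac2{s-1}+\tfrac2s\big)\eta+O(\eta^2)\Big).
$$
At $\eta=0$ we have $z=z'+1=l+\frac12$, $\partial_\eta z=-z'$ and $\partial_\eta z'=-z$. With $\Psi=\Gamma'/\Gamma$, the definition of $W$ gives
$$
\frac{V'(z)}{V(z)}=2+4z\big(\Psi(z+\tfrac12)-\Psi(z+1)\big).
$$
It follows that $\partial_\eta\log(V(z)/V(z'))=2/s$ at $\eta=0$. Using $G(1+z)=\Gamma(z)G(z)$ for the value at $\eta=0$, we get
$$
\frac{V(z)}{z'V(z')}=\frac{8\,(s-1)!^2\,s!^2}{\pi^2(s-1)((s-1)!!)^8}\Big(1+\big(1+\tfrac2{s-1}+\tfrac2s\big)\eta+O(\eta^2)\Big).
$$
The factorials cancel, and
$$
\Xi(\eta)=-\frac2{\pi^2\eta}\big(1-2\eta+O(\eta^2)\big)\,Q(l/b,b).
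$$
Hence (5.8) equals $e^{2\pi il\operatorname{Re}\sigma}F(l)$, where
$$
F(l)=\frac4\pi(\partial_d-l\partial_l-2)Q(l,d)\Big|_{d=1}.
$$

The function $F$ is real and even, and $F(0)$ is the one-loop contribution (5.6). Therefore (5.6) and $2\operatorname{Re}\mathcal R(\varphi_*)$ add up to
$$
\sum_{l\in\mathbb Z}e^{2\pi il\operatorname{Re}\sigma}F(l)+\tilde O(\varepsilon^2).
$$
By (5.4), the Fourier transform of $F$ is
$$
\frac4\pi(\partial_d+\omega\partial_\omega-1)\hat Q\Big|_{d=1}=-\frac{4c_y}\pi(1-\xi\partial_\xi)\mathcal L_n(\xi).
$$
At $\omega=2\pi(\operatorname{Re}\sigma+k)$ we have $\xi^2=\pi|\sigma+k|^2/\operatorname{Im}\sigma$. Poisson summation gives
$$
\sum_{l\in\mathbb Z}e^{2\pi il\operatorname{Re}\sigma}F(l)=-\frac{4c_y}\pi\sum_{k\in\mathbb Z}(1-\xi\partial_\xi)\mathcal L_n\Big|_{\xi=|\sigma+k|\sqrt{\pi/\operatorname{Im}\sigma}}. \tag{5.9}
$$

### 5.4. Proof of Theorem 1 and Corollary 1

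With $w=v+\frac12$,
$$
(1-\xi\partial_\xi)\mathcal L_n=\int_0^\infty(1+2\xi^2w)\,e^{-\xi^2w}\Big(\frac v{1+v}\Big)^N\frac{dv}{\sqrt{v(1+v)}}>0. \tag{5.10}
$$
Since $\log(1+1/v)\ge1/w$, for every $0<\xi'<\xi$ the integral is at most
$$
e^{-2\xi'\sqrt N}\int_0^\infty(1+2\xi^2w)\,e^{-(\xi^2-\xi'^2)w}\frac{dv}{\sqrt{v(1+v)}}. \tag{5.11}
$$
In (1.5) we have $2\xi\sqrt N=|\gamma|S_n$ and $|\gamma|\ge\min(1,\operatorname{Im}\sigma)$. Taking $\xi'=\min(1,\operatorname{Im}\sigma)\sqrt{\pi/\operatorname{Im}\sigma}-1/n$ and summing over $\gamma$ shows that $0<\mathcal E_n\lesssim\varepsilon$.

Formulas (5.2), (5.7) and (5.9) give $|\kappa|^2/h_n=\pi c_y(1-\mathcal E_n)+\tilde O(\varepsilon^2)$. Inserting $|\kappa|^2$ from (5.1),
$$
h_n=\sqrt{\frac\pi2}\;C_0^2\,\frac{\Gamma(2n+\frac52)}{(4\pi\operatorname{Im}\sigma)^{2n+2}}\big(1+\mathcal E_n+\tilde O(\varepsilon^2)\big).
$$
Substituting this in (3.6) and taking logarithms proves Theorem 1, with the constants (1.4). ∎

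For fixed $\xi$, Laplace's method applied to (5.10) near $w=\sqrt N/\xi$ gives
$$
(1-\xi\partial_\xi)\mathcal L_n\sim\sqrt{4\pi\xi\sqrt N}\;e^{-2\xi\sqrt N}.
$$
By (5.11), the terms of (1.5) with $|\gamma|>\gamma_0$ have a sum of smaller exponential order. If $\operatorname{Im}\sigma>\frac12$, then $\gamma_0\le1<2\min(1,\operatorname{Im}\sigma)$, so the error in Theorem 1 is also of smaller order. This proves Corollary 1. ∎

## Appendix A. Estimates and integrals of parabolic cylinder functions

### A.1. Proof of Lemma 4.1

By (4.1) it suffices to treat $D$ and $E_+$, and by continuity we may work in the open half-planes.

Put $\zeta=\sqrt{2y}\,a$. By [8, §12.5], $D$ and $E_+$ equal
$$
\frac{e^{\zeta^2/4}}{i\sqrt{2\pi\Gamma(\nu+1)}}\int v^{N-1/2}e^{v^2/2-\zeta v}\,dv .
$$
For $D$ the contour is a vertical line in $\operatorname{Re}v>0$. For $E_+$ it runs from $-i\infty$ to $0$.

Write $\zeta=w+N/w$ with $|w|\ge\sqrt N$, and put
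$$
\phi(v)=N\log|v|+\operatorname{Re}(v^2/2-\zeta v+\zeta^2/4).
$$
Direct substitution gives
$$
e^{\phi(w)}=(N/e)^{N/2}|\Theta|,\qquad e^{\phi(N/w)}=(N/e)^{N/2}/|\Theta|,
$$
and $(N/e)^N\asymp\Gamma(\nu+1)$ by Stirling's formula.

For $|v_0|\ge\sqrt N$ and real $X$,
$$
\phi(v_0+iX)-\phi(v_0)=N\Big(\log\Big|1+\frac{iX}{v_0}\Big|-\operatorname{Re}\frac{iX}{v_0}\Big)-\frac{X^2}2+X\operatorname{Im}\Big(\zeta-v_0-\frac N{v_0}\Big). \tag{A.1}
$$
Since $\log|1+z|-\operatorname{Re}z\le\min(|z|^2/2,\,2|z|)$, the first two terms together are at most $\min(0,\,2\sqrt N|X|-X^2/2)$.

For $D$, integrate along the vertical line through $v_0=w$. The last term of (A.1) vanishes, and the factor $|v|^{-1/2}$ is locally integrable. Hence $D\lesssim|\Theta|$.

For $E_+$, use the segment from $0$ to $\bar w$ and the vertical ray going down from $\bar w$. On the segment $v=\theta N/w$ with $0<\theta\le\theta_0=|w|^2/N$, and
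$$
\phi(v)-\phi(N/w)\le N\Big(\log\theta-\theta+1+\frac{(\theta-1)^2}{2\theta_0}\Big)\le0,
$$
because $\theta_0\ge\max(1,\theta)$. On the ray, the last term of (A.1) is $2X\operatorname{Im}\zeta\le0$. Hence $E_+\lesssim(1+|w|^{1/2})/|\Theta|$. ∎

### A.2. Proof of Lemma 5.1

On the real axis $D^2=2\operatorname{Re}(DE_+)$, and in the closed first quadrant $DE_+\sim ic_y/a$ at infinity. Moving the contour to the imaginary axis gives
$$
\int_0^LD^2da=2\operatorname{Re}\int_0^{iL}DE_+\,da+\pi c_y+o(1),\qquad L\to\infty .
$$
On the imaginary axis $DE_+-E_+^2=E_+E_-$ is real, so it does not contribute to the real part of the integral. This proves (5.3).

For fixed $n$, the asymptotics of Weber's function give $Q(l,d)=O(|l|^{-1}e^{-yd|\operatorname{Re}l|})$ in the sectors $|\arg(\pm l)|\le\pi/8$, locally uniformly in $d\ge0$. This proves the decay statement. For $\omega>0$ it also allows us to bend the contour and let $d\to0$. It therefore suffices to prove (5.4) for $d>0$.

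Insert
$$
P(z)=\frac{e^{-yz^2/2}}{\sqrt{2\pi\Gamma(\nu+1)}}\int_0^\infty t^\nu e^{-t^2/2-\sqrt{2y}\,zt}dt
$$
for both factors of $Q$, and perform the Gaussian integral over $l$. With $\lambda=d\sqrt{y/2}+i\omega/\sqrt{2y}$, so that $|\lambda|=\xi$, we get
$$
\hat Q=\frac{c_ye^{-\xi^2/2}}{\Gamma(\nu+1)}\int_0^\infty\!\!\int_0^\infty(tt')^\nu e^{-tt'-\lambda t-\bar\lambda t'}dt'\,dt
=c_ye^{-\xi^2/2}\int_0^\infty\frac{t^\nu e^{-\lambda t}}{(t+\bar\lambda)^{\nu+1}}dt .
$$
Rotating the contour to $t=\bar\lambda v$, $v>0$, gives $c_y\mathcal L_n(\xi)$. ∎
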